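\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Solvable anharmonic chains]{Anharmonic chains with explicit non equilibrium steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Hamiltonian chain with a nonlinear repulsive interaction and a bounded particle velocity. Its two ends receive random kicks from thermal reservoirs, and there is no noise in the bulk. For every length, and for arbitrary temperatures and pressures, we determine when a stationary state exists, prove that it attracts every initial condition, and compute it in closed form. After an explicit change of variables it is a finite mixture of product measures, mixed by a two-state Markov chain. The proof uses a Lax pair to reduce the stationarity condition to Gauss' hypergeometric equation. We also find the stationary state of a Toda chain that is kicked at one end and damped at the other. As applications we compute the heat current, which does not depend on the length, and the correlations of velocities and forces.
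\end{abstract}

\maketitle

\section{Introduction}

A chain of particles that moves according to Hamilton's equations and exchanges energy with a reservoir at each end is the basic mechanical model of heat conduction \cite{BLR}. If the reservoirs are equal, the stationary state is a Gibbs measure. If they differ, no general principle identifies it, and one has to solve a degenerate stationary equation in a number of variables that grows with the length of the chain.

For \emph{harmonic} chains this was done by Rieder, Lebowitz and Lieb \cite{RLL} and by Nakazawa \cite{Nak}. The state is Gaussian, and the current does not vanish as the chain grows. For \emph{anharmonic} chains there are theorems on existence, uniqueness and relaxation \cite{EPR,RT,CEHR} and, for weak anharmonicity, logarithmic Sobolev inequalities \cite{Lu}. These results do not identify the measure. The lack of a formula for the invariant density is singled out in \cite{LS} as the main obstacle even to a perturbative analysis. To our knowledge, no heat conducting stationary state has been computed for a chain of arbitrary length with smooth nonlinear forces and a deterministic bulk.

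Exact solutions do exist for other kinds of dynamics. The matrix product ansatz solves open exclusion processes \cite{DEHP} and integrable quantum chains with boundary dissipation \cite{P11,P15,PP}. Among the open problems in \cite{P15}, Prosen asks for a classical counterpart, that is, an integrable Hamiltonian lattice with noise at its ends whose steady state can be constructed exactly. The closest result that we know is the solution of the Rule 54 cellular automaton \cite{PM}, where time is discrete and each site carries one bit. For classical integrable lattices without reservoirs there is now a rigorous theory of generalized Gibbs ensembles and of hydrodynamics; see for example \cite{MM,AN}.

In this paper we answer this question by solving two such lattices. In the first one the kinetic energy is $\log\cosh p$, so that velocities lie in $(-1,1)$, and neighbours at distance $r$ repel through the potential $\log(1+e^{-2r})$. Each end is exposed to a beam travelling at unit speed. The beam delivers exponentially distributed kicks, whose mean is its temperature, at a rate proportional to its velocity relative to the end particle. We find the stationary density for every length and for all values of the two temperatures and the two pressures for which a stationary state exists. The density is built from the partition function of an Ising chain in which the mechanical variables act as external fields. The heat current is an explicit function of the reservoir parameters, and it is the same for two particles as for any larger number.

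The second lattice is the Toda chain, with the usual kinetic energy $p^2/2$. It is kicked at one end and has linear friction at the other. Its stationary state is the image of a product of gamma distributions.

The choice of the reservoirs matters. Those of the first model are thermal in the sense of Bergmann and Lebowitz \cite{BL}: each preserves the Gibbs measure with its own temperature and pressure. Their mean force is a pressure plus a friction linear in the velocity. However, they are not reversible and they are not of Langevin type. In particular we do not solve the example proposed in \cite{P15}, the Landau--Lifshitz chain with Langevin baths. In the second model the source is not thermal and the sink is at zero temperature.

Our method is a direct verification. The bulk equations of the first model have the form studied in \cite{BS}. They are the discrete modified KdV equation, or Schur flow, the defocusing version of Hirota's self-dual network \cite{Hir}, and we use the Lax pair of Ablowitz and Ladik \cite{AL} in a real form. As in \cite{DEHP,P11}, a telescopic sum leaves only two boundary terms. The new point is that these are exactly the gain terms of the two reservoirs. We then write the state as a mixture of product measures and read its correlations from the mixing law, a device used for chains with stochastic bulk in \cite{CFGGT,DFG}. For the Toda chain we use the Kac--van Moerbeke variables \cite{KvM}, in which gamma distributions are known to be invariant for closed systems \cite{CS,GGGM}.

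\section{The self-dual chain between two reservoirs}\label{sec2}

\subsection{The model}
There are $n\ge2$ particles, with momenta $p_1,\dots,p_n$ and distances $r_i=q_{i+1}-q_i\in\R$, $1\le i<n$. The Hamiltonian is
\[
H=\sum_{i=1}^n\log\cosh p_i+\sum_{i=1}^{n-1}U(r_i),\qquad U(r)=\log(1+e^{-2r}).
\]
We put $N=2n-1$, $\eta=(p_1,r_1,p_2,\dots,p_n)\in\R^N$ and
\[
\alpha_j=\tanh\eta_j\quad(1\le j\le N),\qquad \alpha_0=\alpha_{N+1}=1.
\]
For odd $j$, $\alpha_j$ is a velocity. For even $j$, $1-\alpha_j=-U'(\eta_j)$ is a repulsive force. Hamilton's equations read $\dot\eta_j=\alpha_{j+1}-\alpha_{j-1}$, and their vector field is divergence free. We write $\partial_j=\partial/\partial\eta_j$ and denote by $e_j$ the coordinate vectors.

The reservoirs have inverse temperatures $\beta_A,\beta_B>0$ and intensities $\lambda_A,\lambda_B>0$. The generator is
\begin{equation}\label{gen}
L=\cA+L_A+L_B,\qquad \cA=\sum_{j=1}^N(\alpha_{j+1}-\alpha_{j-1})\partial_j,
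\end{equation}
where
\begin{align*}
L_A\varphi(\eta)&=\lambda_A(1-\alpha_1)\int_0^\infty\beta_Ae^{-\beta_Ak}\,[\varphi(\eta+ke_1)-\varphi(\eta)]\,dk,\\
L_B\varphi(\eta)&=\lambda_B(1+\alpha_N)\int_0^\infty\beta_Be^{-\beta_Bk}\,[\varphi(\eta-ke_N)-\varphi(\eta)]\,dk.
\end{align*}
The vector field is Lipschitz and the rates are bounded, so the process is defined for all times.

The pressures of the reservoirs are $P_A=\lambda_A/\beta_A$ and $P_B=\lambda_B/\beta_B$. The mean force of the left reservoir is $P_A-P_A\alpha_1$, and the operator $L_A-P_A\partial_1$ preserves the one-particle Gibbs weight $(\cosh p_1)^{-\beta_A}$. The right reservoir is analogous. We set
\begin{equation}\label{vP}
v=\frac{P_A-P_B}{P_A+P_B},\qquad P=\frac{2P_AP_B}{P_A+P_B}.
\end{equation}
These will be the mean velocity and the mean force in the chain. The reflection $\eta_j\mapsto(-1)^j\eta_{N+1-j}$ exchanges $A$ and $B$, so we assume without loss of generality that
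\[
\lambda_A\le\lambda_B.
\]
When $P_A=P_B$ this means that the left reservoir is at least as hot as the right one.

\subsection{Invariant measure}
Let $\ell=\lambda_A(1-\alpha_1)+\lambda_B(1+\alpha_N)$ be the total jump rate. The stationarity condition for a density $\rho$ is
\begin{equation}\label{stat}
\cA\rho+\ell\rho=\cG_A\rho+\cG_B\rho,
\end{equation}
with gain terms
\begin{align*}
\cG_A\rho(\eta)&=\lambda_A\beta_A\int_0^\infty e^{-\beta_Ak}\,[(1-\alpha_1)\rho](\eta-ke_1)\,dk,\\
\cG_B\rho(\eta)&=\lambda_B\beta_B\int_0^\infty e^{-\beta_Bk}\,[(1+\alpha_N)\rho](\eta+ke_N)\,dk.
\end{align*}
The solution involves the constants
\begin{gather*}
\theta=\sqrt{\lambda_A/\lambda_B},\qquad
h_o=\frac{\beta_B-\beta_A+\lambda_A-\lambda_B}2,\qquad
h_e=\frac{\beta_A+\beta_B-\lambda_A-\lambda_B}2,\\
b=\sqrt{\beta_A\beta_B+h_o^2},\qquad
a_A=\frac{b-\beta_A-h_o}2,\qquad a_B=\frac{b-\beta_B+h_o}2.
\end{gather*}
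We put $h_j=h_o$ for odd $j$ and $h_j=h_e$ for even $j$.

For $\sigma\in\{-1,1\}^N$ set $\sigma_0=\sigma_{N+1}=1$, and let $d(\sigma)$ be the number of $j\in\{0,\dots,N\}$ with $\sigma_j\ne\sigma_{j+1}$. Consider the Ising chain with partition function
\[
Z(\eta)=\sum_\sigma\theta^{d(\sigma)}\exp\Big(\sum_{j=1}^N\sigma_j\eta_j\Big).
\]
In this Ising chain let $x$ be the probability that $\sigma_1=-1$, let $y$ be the probability that $\sigma_N=1$, and let $g$ be the probability that both events occur. Finally put $z=1-g/(xy)$. All four are functions of $\eta$, and we will see that $0\le z<1$.

\begin{theorem}\label{main}
The process with generator \eqref{gen} has an invariant probability measure if and only if $P<2$. In that case the invariant measure $\mu$ is unique, the law of the process converges to $\mu$ in total variation from every initial condition, and the density of $\mu$ is proportional to
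\begin{equation}\label{rho}
\rho(\eta)=\frac{\prod_{j=1}^Ne^{h_j\eta_j}\cosh\eta_j}{Z^{\,b+1}\,x^{a_A}\,y^{a_B}}\;{}_2F_1(a_A,a_B;b+1;z).
\end{equation}
\end{theorem}

The threshold $2$ is the supremum of the repulsive force $-U'$. The density \eqref{rho} has the following probabilistic description. Put $\delta=1-\lambda_A/\lambda_B$. For a sequence of signs $s\in\{-1,1\}^N$ let
\[
m_j=\frac{b+1+h_j+s_j}2,\qquad l_j=b+1-m_j,
\]
and define weights on $(0,1)$ by
\begin{align*}
W_0^s(\omega)&=\theta^{-2l_1}\,\omega^{l_1-a_A-1}(1-\omega)^{a_A-1},\\
W_j^s(\omega)&=\omega^{m_j-1}(1-\omega)^{l_j-1}(1-\delta\omega)^{-l_{j+1}},\qquad 1\le j<N,\\
W_N^s(\omega)&=\omega^{m_N-a_B-1}(1-\omega)^{l_N-1}.
\end{align*}

\begin{theorem}\label{mix}
Let $\lambda_A<\lambda_B$ and $P<2$. Choose $s$ with probability proportional to $\prod_{j=0}^N\int_0^1W_j^s$. Given $s$, let $\omega_0,\dots,\omega_N$ be independent, with densities proportional to $W_0^s,\dots,W_N^s$. Define $\eta$ by
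\begin{equation}\label{change}
e^{2\eta_1}=\frac{\theta^2}{\omega_0}\,\frac{\omega_1}{1-\omega_1},\qquad
e^{2\eta_j}=(1-\delta\omega_{j-1})\frac{\omega_j}{1-\omega_j}\quad(2\le j\le N).
\end{equation}
Then $\eta$ has law $\mu$. Moreover, given $\eta$, the signs $s_j$ are independent with means $\alpha_j$.
\end{theorem}

We check \eqref{stat} first for equal intensities, where the mechanism at the boundary is easy to see, and then in general. The mixture, which also gives the integrability of $\rho$, is derived in Section \ref{secmix}. The remaining statements are proved in Section \ref{secerg}.

\section{Proof of Theorems \ref{main} and \ref{mix}}\label{sec3}

The definitions of the constants give
\begin{gather}
b-2a_A=\beta_A+h_o=\lambda_A+h_e,\qquad b-2a_B=\beta_B-h_o=\lambda_B+h_e,\label{I1}\\
4a_A(b-a_A)=\beta_A(\lambda_B-\lambda_A),\qquad 4a_B(b-a_B)=-\beta_B(\lambda_B-\lambda_A),\label{I2}\\
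b^2-h_e^2=\lambda_A\beta_B+\lambda_B\beta_A-\lambda_A\lambda_B=\lambda_A\lambda_B\,(2/P-1).\label{I3}
\end{gather}
We always have $b>|h_o|$, and hence $b-a_A>0$ and $b-a_B>0$. By \eqref{I3}, $b>|h_e|$ if and only if $P<2$.

We will identify the gain terms through first order equations. If a function $\Gamma$ satisfies
\begin{equation}\label{odeA}
(\beta_A+\partial_1)\Gamma=\lambda_A\beta_A(1-\alpha_1)\rho,\qquad \lim_{\eta_1\to-\infty}e^{\beta_A\eta_1}\Gamma=0,
\end{equation}
then an integration in $\eta_1$ gives $\Gamma=\cG_A\rho$. Likewise $\Gamma=\cG_B\rho$ if
\begin{equation}\label{odeB}
(\beta_B-\partial_N)\Gamma=\lambda_B\beta_B(1+\alpha_N)\rho,\qquad \lim_{\eta_N\to+\infty}e^{-\beta_B\eta_N}\Gamma=0.
\end{equation}
We also use the telescopic sums
\begin{equation}\label{tele}
\cA\sum_{j\text{ odd}}\eta_j=0,\qquad \cA\sum_{j\text{ even}}\eta_j=\cA\sum_j\log\cosh\eta_j=\alpha_N-\alpha_1.
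\end{equation}

\subsection{The case $\lambda_A=\lambda_B$}
Call $\lambda$ the common intensity. Then $\theta=1$, $z=0$, $a_A=a_B=0$, $b=(\beta_A+\beta_B)/2$ and $h_e=b-\lambda$. Up to a constant,
\[
\rho=\prod_je^{h_j\eta_j}(\cosh\eta_j)^{-b},
\]
which is integrable when $P<2$. By \eqref{tele}, $\cA\rho=\lambda(\alpha_1-\alpha_N)\rho$, so the left side of \eqref{stat} is $2\lambda\rho$. Also
\[
(\beta_A+\partial_1)\rho=b(1-\alpha_1)\rho,\qquad(\beta_B-\partial_N)\rho=b(1+\alpha_N)\rho.
\]
Thus \eqref{odeA} and \eqref{odeB} give $\cG_A\rho=\lambda\beta_A\rho/b$ and $\cG_B\rho=\lambda\beta_B\rho/b$, whose sum is $2\lambda\rho$. If moreover $\beta_A=\beta_B=\beta$, then $\rho$ is the Gibbs weight $\exp[-\beta(H+P\sum_ir_i)]$.

\subsection{The general case}
Let $\lambda_A<\lambda_B$. By \eqref{I2} we have $a_B<0<a_A<b$. Introduce the transfer matrices
\[
D_j=\begin{pmatrix}e^{\eta_j}&0\\0&e^{-\eta_j}\end{pmatrix},\qquad
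G=\begin{pmatrix}1&\theta\\\theta&1\end{pmatrix},\qquad M=D_1GD_2\cdots GD_N,
\]
the row vectors $u=(1,\theta)$, $u'=(0,\theta)$, and the column vectors $w=(1,\theta)^T$, $w'=(1,0)^T$. Then
\begin{equation}\label{entries}
Z=uMw,\qquad xZ=u'Mw,\qquad yZ=uMw',\qquad gZ=u'Mw'.
\end{equation}
Taking the determinant of these four entries we obtain
\begin{equation}\label{det}
z\,xy\,Z^2=\theta^2(1-\theta^2)^{N-1}.
\end{equation}
Hence $z>0$, while $z<1$ because $g>0$. We abbreviate $F(z)={}_2F_1(a_A,a_B;b+1;z)$. Euler's integral reads
\begin{equation}\label{euler}
F(z)=C\int_0^1t^{a_A-1}(1-t)^{b-a_A}(1-zt)^{-a_B}\,dt,\qquad C>0,
\end{equation}
so $\rho$ is smooth and positive. We write $\rho=RF(z)$, where $R$ is the fraction in \eqref{rho}.

\medskip\noindent\emph{The bulk.} Put
\[
c=\frac{1+\theta^2}{1-\theta^2}=\frac{\lambda_A+\lambda_B}{\lambda_B-\lambda_A},\qquad\kappa=\frac{2\theta}{1-\theta^2},
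\]
so that $\kappa\theta=c-1$ and $\kappa/\theta=c+1$. Define
\begin{gather*}
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E_j=\begin{pmatrix}0&1+\alpha_j\\1-\alpha_j&0\end{pmatrix},\\
\Lambda_j=-(\alpha_{j-1}+c\alpha_j)S-\kappa E_j,\qquad \Lambda_j'=-(\alpha_{j+1}+c\alpha_j)S-\kappa E_j^T.
\end{gather*}
These matrices satisfy
\begin{equation}\label{lax}
\cA D_j=\Lambda_jD_j-D_j\Lambda_j',\qquad \Lambda_j'G=G\Lambda_{j+1}.
\end{equation}
The first identity follows from $\cA D_j=(\alpha_{j+1}-\alpha_{j-1})SD_j$ and $E_jD_j=D_jE_j^T$; the latter holds because $(1+\alpha_j)e^{-\eta_j}=(1-\alpha_j)e^{\eta_j}$. For the second identity write
\[
-\Lambda_j'=\alpha_{j+1}S+\alpha_jK+\kappa J,\qquad -\Lambda_{j+1}=\alpha_jS+\alpha_{j+1}K^T+\kappa J,
\]
with $K=\left(\begin{smallmatrix}c&-\kappa\\\kappa&-c\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and use $KG=GS$, $SG=GK^T$ and $JG=GJ$.

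By \eqref{lax} all the interior terms in the derivative of $M$ cancel:
\[
\cA M=\Lambda_1M-M\Lambda_N'.
\]
Since $\alpha_0=\alpha_{N+1}=1$, we have
\begin{align*}
u\Lambda_1&=-(c+\alpha_1)u,& u'\Lambda_1&=(c+\alpha_1)u'-(c-1)(1-\alpha_1)u,\\
\Lambda_N'w&=-(c+\alpha_N)w,& \Lambda_N'w'&=(c+\alpha_N)w'-(c+1)(1+\alpha_N)w.
\end{align*}
Set
\[
X=\frac{(c-1)(1-\alpha_1)}x,\qquad Y=\frac{(c+1)(1+\alpha_N)}y.
\]
Then \eqref{entries} and \eqref{det} give
\begin{align*}
\cA\log Z&=\alpha_N-\alpha_1,& \cA\log x&=2(c+\alpha_1)-X,\\
\cA\log z&=X-Y,& \cA\log y&=Y-2(c+\alpha_N).
\end{align*}
Together with \eqref{tele} this yields
\[
\cA\log R=(h_e-b)(\alpha_N-\alpha_1)-2a_A(c+\alpha_1)+2a_B(c+\alpha_N)+a_AX-a_BY.
\]
Consider the first three terms. By \eqref{I1}, the coefficient of $\alpha_1$ is $\lambda_A$, the coefficient of $\alpha_N$ is $-\lambda_B$, and the constant is $c(\lambda_A-\lambda_B)=-\lambda_A-\lambda_B$. Their sum is therefore $-\ell$. With the notation $F_a=aF+zF'$ we have proved that
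\begin{equation}\label{bulk}
\cA\rho+\ell\rho=\Gamma_A+\Gamma_B,\qquad \Gamma_A=RXF_{a_A}(z),\qquad\Gamma_B=-RYF_{a_B}(z).
\end{equation}

\medskip\noindent\emph{The boundaries.} It remains to show that $\Gamma_A$ and $\Gamma_B$ satisfy \eqref{odeA} and \eqref{odeB}. We have $\partial_1M=SM$ and $\partial_NM=MS$, together with
\[
uS=u-2u',\qquad u'S=-u',\qquad Sw=2w'-w,\qquad Sw'=w'.
\]
From \eqref{entries} and \eqref{det} we get the logarithmic derivatives
\[
\begin{array}{c|cccc}
&\log Z&\log x&\log y&\log z\\\hline
\partial_1&1-2x&-2(1-x)&2xz&2x(1-z)\\
\partial_N&2y-1&-2yz&2(1-y)&-2y(1-z)
\end{array}
\]
Using $(1\mp\alpha_j)\cosh\eta_j=e^{\mp\eta_j}$ and \eqref{I1}, we deduce
\begin{equation}\label{logder}
\begin{aligned}
\partial_1\log(RX)&=-\beta_A+2x\,(b-a_A-a_Bz),\\
\partial_N\log(RY)&=\beta_B-2y\,(b-a_B-a_Az).
\end{aligned}
\end{equation}
The hypergeometric equation
\[
z(1-z)F''+[b+1-(a_A+a_B+1)z]F'-a_Aa_BF=0
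\]
can be rewritten, for $(a,a')=(a_A,a_B)$ and for $(a,a')=(a_B,a_A)$, as
\[
z(1-z)F_a'+(b-a-a'z)F_a=a(b-a)F.
\]
Combining this with \eqref{logder} and the last column of the table, we find
\begin{align*}
(\beta_A+\partial_1)\Gamma_A&=2(c-1)\,a_A(b-a_A)\,(1-\alpha_1)\rho,\\
(\beta_B-\partial_N)\Gamma_B&=-2(c+1)\,a_B(b-a_B)\,(1+\alpha_N)\rho.
\end{align*}
Now $c-1=2\lambda_A/(\lambda_B-\lambda_A)$ and $c+1=2\lambda_B/(\lambda_B-\lambda_A)$. By \eqref{I2} the two constants on the right are $\lambda_A\beta_A$ and $\lambda_B\beta_B$, as required.

As $\eta_1\to-\infty$ we have $x\to1$ and $g/y\to1$, so $z\to0$. By \eqref{logder}, the logarithmic derivative of $e^{\beta_A\eta_1}RX$ tends to $2(b-a_A)>0$. Hence $e^{\beta_A\eta_1}\Gamma_A\to0$. In the same way $y\to1$ and $z\to0$ as $\eta_N\to+\infty$, and $e^{-\beta_B\eta_N}\Gamma_B\to0$ because $b-a_B>0$. Therefore $\Gamma_A=\cG_A\rho$ and $\Gamma_B=\cG_B\rho$, and \eqref{bulk} is the stationarity condition \eqref{stat}.

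\subsection{The mixture}\label{secmix}
We keep the assumption $\lambda_A<\lambda_B$. Substitute $t=\tau x/(1+\tau x)$ in \eqref{euler}, and note that $y(1-zt)=(y+\tau g)/(1+\tau x)$. With $u_\tau=u+\tau u'$ we obtain
\begin{equation}\label{hidden}
\rho=C\prod_je^{h_j\eta_j}\cosh\eta_j\int_0^\infty\tau^{a_A-1}(u_\tau Mw)^{a_B-b-1}(u_\tau Mw')^{-a_B}\,d\tau.
\end{equation}
Expand $\prod_j\cosh\eta_j=2^{-N}\sum_s\exp(\sum_js_j\eta_j)$. This exhibits $\rho\,d\eta$ as a marginal of a measure on the triples $(s,\tau,\eta)$. Under this measure, given $(\tau,\eta)$, the $s_j$ are independent with means $\alpha_j$.

Put $\omega_0=1/(1+\tau)$ and define $\omega_1,\dots,\omega_N$ recursively by \eqref{change}. This is a triangular bijection from $(0,\infty)\times\R^N$ to $(0,1)^{N+1}$, and
\[
d\tau\,d\eta=\frac{d\omega_0}{\omega_0^2}\prod_{j=1}^N\frac{d\omega_j}{2\omega_j(1-\omega_j)}.
\]
We have $u_\tau=(1,\theta/\omega_0)$ and $\big(1,\frac{1-\omega}{\theta\omega}\big)G=\frac1\omega\big(1,\frac{1-\delta\omega}\theta\big)$. By induction,
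\[
u_\tau D_1G\cdots GD_j=\frac{e^{\eta_1+\dots+\eta_j}}{\omega_1\cdots\omega_{j-1}}\Big(1,\frac{1-\omega_j}{\theta\omega_j}\Big).
\]
Thus $u_\tau Mw=\prod_{j=1}^N(e^{\eta_j}/\omega_j)$ and $u_\tau Mw'=\omega_N\,u_\tau Mw$. The joint measure is therefore proportional to
\[
\tau^{a_A-1}\,\omega_N^{-a_B}\prod_{j=1}^Ne^{-2l_j\eta_j}\,\omega_j^{b+1}\;d\tau\,d\eta
=2^{-N}\prod_{j=0}^NW_j^s(\omega_j)\,d\omega_j.
\]
If $P<2$, then $m_j,l_j\ge(b-|h_j|)/2>0$. Moreover
\[
l_1-a_A=\frac{\beta_A+1-s_1}2>0,\qquad m_N-a_B=\frac{\beta_B+1+s_N}2>0.
\]
So every $W_j^s$ is integrable, and hence $\rho$ is integrable. This proves Theorem \ref{mix}, with $\mu$ the normalization of $\rho\,d\eta$.

\subsection{Uniqueness and the condition $P<2$}\label{secerg}
The next lemma will serve for both models. Its proof uses a bracket argument of the kind familiar for piecewise deterministic processes \cite{BH}, and the following theorem of Pich\'or and Rudnicki \cite{PR}.

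\smallskip
\emph{Let $(\mathcal P_t)$ be a strongly continuous semigroup of positive, integral preserving operators on $L^1$. Suppose that some $\mathcal P_t$ dominates a nonzero positive integral operator, and that there is exactly one invariant probability density $\rho$, which is positive almost everywhere. Then $\mathcal P_tf\to\rho$ in $L^1$ for every probability density $f$.}

\begin{lemma}\label{erg}
Let $V$ be a complete real analytic vector field on a connected open set $\Omega\subset\R^N$. Assume that $V_j$ depends only on the coordinates $j-1,j,j+1$, and that $\partial_jV_{j+1}$ never vanishes. Consider a process that follows $V$ and receives exponentially distributed kicks in the direction $e_1$ (left kicks), and possibly also in the direction $-e_N$. Assume that the kicks preserve $\Omega$, that their rates are bounded, continuous and positive, and that from every starting point there are almost surely infinitely many left kicks.

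Let $\ell$ be the total rate and $\cG$ the total gain operator. If a positive $C^1$ probability density $\rho$ satisfies $\operatorname{div}(V\rho)+\ell\rho=\cG\rho$, then $\rho\,d\eta$ is the only invariant probability measure, and every initial law converges to it in total variation.
\end{lemma}

\begin{proof}
\emph{Invariance.} Let $\Phi_t$ be the flow and $\mathcal U_t$ the induced transport of densities. The operator $\cG-\ell$ is bounded on $L^1$. The density of the process is therefore given by a strongly continuous semigroup, and $f_t=\mathcal P_tf_0$ is the unique continuous solution of
\[
f_t=\mathcal U_tf_0+\int_0^t\mathcal U_{t-t'}(\cG-\ell)f_{t'}\,dt'.
\]
Integrating the equation for $\rho$ along the flow shows that $f_t=\rho$ is a solution.

\emph{Absolute continuity.} Fix $\eta\in\Omega$ and $t>0$. We claim that the vectors
\[
\zeta(t')=D\Phi_{t-t'}(\Phi_{t'}\eta)\,e_1,\qquad 0<t'<t,
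\]
span $\R^N$. A covector that annihilates them gives a solution of the adjoint equation $\dot\psi_j=-\sum_i\psi_i\,\partial_jV_i$ along the orbit with $\psi_1\equiv0$. The equations for $j=1,2,\dots$ then give in turn $\psi_2\equiv0$, $\psi_3\equiv0$, and so on. This proves the claim.

Fix a finite sequence of types of kicks that contains at least $N$ left kicks. On the event that this sequence occurs in $[0,t]$, the times and sizes of the kicks have a joint density, and the position at time $t$ is an analytic function of them. At zero sizes, its derivative with respect to the size of a left kick at time $t'$ is $\zeta(t')$. Its differential thus has rank $N$ for suitable times and small positive sizes. By analyticity it has rank $N$ almost everywhere, and the image measure is absolutely continuous.

Consequently the singular part of the law at time $t$ has mass at most the probability of fewer than $N$ left kicks, which tends to zero. The argument also shows that $\mathcal P_t$ dominates a nonzero positive integral operator.

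\emph{Uniqueness among densities.} Suppose that $\tilde\rho\ne\rho$ is another invariant probability density. Then $f=(\rho-\tilde\rho)^+$ is invariant, since $\mathcal P_tf\ge f$ and the integrals agree. The set $O=\{f>0\}$ and its complement both have positive measure. From almost every point of $O$ the process is in $O$ at time $t$. By stationarity, the process started from $\rho$ satisfies $\mathbf 1_O(\eta(t))=\mathbf 1_O(\eta(0))$ almost surely.

Trajectories without kicks give $\mathbf 1_O\circ\Phi_t=\mathbf 1_O$ almost everywhere. Trajectories with a single left kick then give $\mathbf 1_O(\eta+ke_1)=\mathbf 1_O(\eta)$ for almost every $(\eta,k)$. So $V\cdot\nabla\mathbf 1_O=0$ and $\partial_1\mathbf 1_O=0$ as distributions. If $\partial_i\mathbf 1_O=0$ for all $i\le j$, then
\[
0=\partial_j(V\cdot\nabla\mathbf 1_O)=(\partial_jV_{j+1})\,\partial_{j+1}\mathbf 1_O.
\]
By induction $\mathbf 1_O$ is constant, a contradiction.

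The theorem of \cite{PR} now gives convergence for absolutely continuous initial laws. Since the singular mass tends to zero, convergence holds for all initial laws, and uniqueness follows.
\end{proof}

For the generator \eqref{gen} we have $\partial_jV_{j+1}=-(1-\alpha_j^2)\ne0$. Between two left kicks $\dot p_1=\alpha_2-1<0$, so the rate $\lambda_A(1-\alpha_1)$ increases and the next left kick arrives in finite time. Lemma \ref{erg} therefore applies when $P<2$.

Conversely, consider any invariant probability measure and a smooth Lipschitz function $\varphi$. In the stationary process $\varphi(\eta(1))-\varphi(\eta(0))$ is integrable. Its mean is zero, as one sees by truncating $\varphi$ and using dominated convergence. Since $L\varphi$ is bounded, we get
\begin{equation}\label{zero}
\E[L\varphi]=0.
\end{equation}
Take $\varphi=\eta_j$ and write $\bar\alpha_j=\E[\alpha_j]$. The interior values of $j$ show that $\bar\alpha_j$, $1\le j\le N$, depends only on the parity of $j$. The values $j=1$ and $j=N$ give
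\[
1-\bar\alpha_2=P_A(1-\bar\alpha_1)=P_B(1+\bar\alpha_1).
\]
Hence
\begin{equation}\label{means}
\bar\alpha_j=v\quad(j\text{ odd}),\qquad\bar\alpha_j=1-P\quad(j\text{ even}).
\end{equation}
Since $\alpha_2>-1$, this forces $P<2$. The proof of Theorem \ref{main} is complete.

\section{The kicked and damped Toda chain}\label{sec4}

\subsection{The model}
We keep the phase space $\R^N$ and take the Toda Hamiltonian
\[
H=\sum_{i=1}^n\frac{p_i^2}2+\sum_{i=1}^{n-1}e^{-r_i}.
\]
The first particle receives exponential kicks of mean $1/\beta$ at a constant rate $\lambda$. The last particle feels a friction with coefficient $\gamma>0$, and a constant force $-P$, where now $P=\lambda/\beta$. Any other constant force reduces to this one by a Galilean transformation. With
\[
f_0=0,\qquad f_i=e^{-r_i}\quad(1\le i<n),\qquad f_n=P+\gamma p_n,
\]
the generator is
\begin{equation}\label{gentoda}
\begin{aligned}
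L\varphi={}&\sum_{i=1}^{n-1}(p_{i+1}-p_i)\partial_{r_i}\varphi+\sum_{i=1}^n(f_{i-1}-f_i)\partial_{p_i}\varphi\\
&+\lambda\int_0^\infty\beta e^{-\beta k}[\varphi(\eta+ke_1)-\varphi(\eta)]\,dk.
\end{aligned}
\end{equation}
Between kicks $\dot H=-Pp_n-\gamma p_n^2$ is bounded above, so there is no explosion.

\subsection{Invariant measure}
For $\xi\in(0,\infty)^N$ put $\xi_0=0$ and $\xi_{N+1}=\gamma$, and define
\begin{equation}\label{miura}
p_i=\xi_{2i-1}+\xi_{2i}-\gamma-\frac P\gamma\quad(1\le i\le n),\qquad e^{-r_i}=\xi_{2i}\,\xi_{2i+1}\quad(1\le i<n).
\end{equation}

\begin{theorem}\label{toda}
For all $n\ge2$ and $\lambda,\beta,\gamma>0$, the process with generator \eqref{gentoda} has a unique invariant probability measure. It is the image under \eqref{miura} of the law of independent gamma variables $\xi_1,\dots,\xi_N$ with rate $\beta$ and shape $\nu_j$, where $\nu_j=\lambda/\gamma$ for odd $j$ and $\nu_j=\beta\gamma$ for even $j$.
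\end{theorem}

\section{Proof of Theorem \ref{toda}}\label{sec5}

\subsection{Stationarity}
On $\Omega=(0,\infty)^N$ consider the equations
\[
\dot\xi_j=V_j(\xi)=\xi_j(\xi_{j-1}-\xi_{j+1}),\qquad 1\le j\le N.
\]
The sum of the coordinates has derivative $-\gamma\xi_N$. So on bounded time intervals, in either direction, the coordinates and the derivatives of their logarithms are bounded. Hence $V$ is complete.

Differentiating \eqref{miura} along $V$ gives $\dot r_i=p_{i+1}-p_i$ and $\dot p_i=f_{i-1}-f_i$; for $i=n$ one uses $f_n=\gamma\xi_N$. A kick of $\xi_1$ changes only $p_1$, and by the same amount. Thus \eqref{miura} maps the process on $\Omega$, with kicks at rate $\lambda$, to the process \eqref{gentoda}.

For $\rho=\prod_j\xi_j^{\nu_j-1}e^{-\beta\xi_j}$ the divergence telescopes:
\begin{align*}
\frac{\operatorname{div}(V\rho)}\rho&=\sum_{j=1}^N(\nu_j-\beta\xi_j)(\xi_{j-1}-\xi_{j+1})\\
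&=-\lambda+\beta\gamma(\xi_1-\xi_N)+\beta\gamma\xi_N=-\lambda+\beta\gamma\xi_1.
\end{align*}
The gain term is
\[
\lambda\beta\int_0^{\xi_1}e^{-\beta k}\rho(\xi-ke_1)\,dk=\frac{\lambda\beta}{\nu_1}\,\xi_1\rho=\beta\gamma\xi_1\rho.
\]
By Lemma \ref{erg}, the normalization of $\rho\,d\xi$ is the only invariant probability measure on $\Omega$.

\subsection{Uniqueness}
The map \eqref{miura} is injective, because it can be inverted starting from the right end. It remains to show that every invariant probability measure on $\R^N$ is carried by its image.

Let $\Omega_{n+1}=\R^N$. For $i=n,\dots,1$, the relations \eqref{miura} define on $\Omega_{i+1}$ first $\xi_{2i}>0$ and then $\xi_{2i-1}\in\R$, and we let $\Omega_i=\Omega_{i+1}\cap\{\xi_{2i-1}>0\}$. The image of \eqref{miura} is $\Omega_1$. By descending induction on $i$, between kicks we have on $\Omega_{i+1}$
\[
\dot\xi_{2i-1}=f_{i-1}-\xi_{2i}\,\xi_{2i-1},
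\]
while the kicks only increase $\xi_1$. It follows that the process cannot leave any $\Omega_i$.

Take a stationary process and suppose that it lives in $\Omega_{i+1}$. Since it cannot leave $\Omega_i$, it almost surely does not enter $\Omega_i$ from outside. While it stays in $\Omega_{i+1}\setminus\Omega_i$, the variable $\xi_{2i-1}$ is nondecreasing. It increases strictly at all times if $i\ge2$, and at every kick if $i=1$. This is incompatible with stationarity unless $\Omega_{i+1}\setminus\Omega_i$ has probability zero. By induction the process lives in $\Omega_1$, which proves Theorem \ref{toda}.

\section{Some applications}\label{sec6}

We return to the model of Section \ref{sec2} and use the mixture to describe its transport properties. The mean energy current is the power that a particle delivers to the bond on its right,
\[
\cJ=-\E_\mu[\tanh(p_i)\,U'(r_i)].
\]
Its mechanical part is $Pv$, and the heat current is $Q=\cJ-Pv$. The means $\bar\alpha_j$ are given in \eqref{means}.

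\begin{theorem}\label{appl}
Let $\lambda_A<\lambda_B$ and $P<2$. Put $m=(b+h_o)/2$ and $l=1+(b-h_e)/2$.
\begin{enumerate}
\item[(i)] The current depends neither on $i$ nor on $n$. It is given by
\begin{equation}\label{current}
\cJ=P\,\frac{\chi-1}{\chi+1},\qquad
\chi=\frac{2m\theta^2}{\beta_A}\;\frac{{}_2F_1(m+1,l;b+1;\delta)}{{}_2F_1(m,l;b+1;\delta)},
\end{equation}
and $Q>0$.
\item[(ii)] For $1\le i<j\le N$,
\[
\Cov_\mu(\alpha_i,\alpha_j)=\frac{(-Q)^{j-i}}{\prod_{i<k<j}(1-\bar\alpha_k^2)}.
\]
\item[(iii)] For $2\le i\le j\le N-1$, the law of $(\eta_i,\dots,\eta_j)$ depends only on $j-i$ and on the parity of $i$. In particular it does not depend on $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the last statement of Theorem \ref{mix}, $\E[s_j]=\bar\alpha_j$ and $\E[s_is_j]=\E_\mu[\alpha_i\alpha_j]$ for $i\ne j$. For $1\le j<N$ the integral $\int_0^1W_j^s$ is a function $I_j(s_j,s_{j+1})$ of two neighbouring signs, and $I_j$ depends only on the parity of $j$. The two remaining integrals depend only on $s_1$ and on $s_N$ respectively. Thus $s$ is a Markov chain, and the odds ratio of the pair $(s_j,s_{j+1})$ is
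\begin{equation}\label{odds}
\frac{I_j(1,1)\,I_j(-1,-1)}{I_j(1,-1)\,I_j(-1,1)}.
\end{equation}
A positive law on $\{-1,1\}^2$ is determined by its marginals and its odds ratio. By \eqref{means}, the law of $(s_j,s_{j+1})$ therefore depends only on the parity of $j$, and not on $n$. The same then holds for every block of consecutive signs. Statement (iii) follows from \eqref{change}, since only the weights $W_k^s$ with $1\le k<N$ are involved.

Equation \eqref{zero} with $\varphi=\log\cosh\eta_j$, $1<j<N$, shows that $\E_\mu[\alpha_j\alpha_{j+1}]$ does not depend on $j$. Hence $\cJ=v-\E_\mu[\alpha_j\alpha_{j+1}]$ and $Q=-\Cov(s_j,s_{j+1})$ for $1\le j<N$. Every function of a sign is affine, so
\[
\E[s_{j+1}-\bar\alpha_{j+1}\mid s_j]=\frac{-Q}{1-\bar\alpha_j^2}\,(s_j-\bar\alpha_j).
\]
Iterating this with the Markov property gives (ii).

Changing $s_j$ from $-1$ to $1$ multiplies $W_j^s$ by the increasing function $\omega/(1-\omega)$. The same change of $s_{j+1}$ multiplies it by the decreasing function $1-\delta\omega$. By Chebyshev's correlation inequality the ratio \eqref{odds} is strictly less than one, so $Q>0$.

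Finally, $s_2=-1$ has probability $P/2$, and therefore
\[
\cJ=\E[s_1(1-s_2)]=P\,\E[s_1\mid s_2=-1]=P\,\frac{\chi-1}{\chi+1},
\]
where $\chi$ denotes the odds of $s_1=1$ against $s_1=-1$ given $s_2=-1$. By Euler's integral, $I_1=B(m_1,l_1)\,{}_2F_1(m_1,l_2;b+1;\delta)$, with $B$ the beta function. Here $l_2=l$, and $(m_1,l_1)$ equals $(m+1,b-m)$ if $s_1=1$ and $(m,b-m+1)$ if $s_1=-1$. So $\chi$ is the ratio of hypergeometric functions in \eqref{current} multiplied by
\[
\theta^2\,\frac{B(b-m-a_A,a_A)}{B(b-m-a_A+1,a_A)}\,\frac{B(m+1,b-m)}{B(m,b-m+1)}=\frac{\theta^2m}{b-m-a_A}.
\]
Since $b-m-a_A=\beta_A/2$, this proves \eqref{current}.
\end{proof}

Transport is therefore ballistic, and the profile is exactly flat away from the two end particles. There is no local equilibrium. Indeed, under a mixture of Gibbs measures the covariance of two velocities does not depend on their distance, whereas in (ii) it is nonzero and decays geometrically.

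Suppose that $P_A=P_B=P$, and write $T_A=1/\beta_A$ and $T_B=1/\beta_B$. Then $v=0$ and heat flows from the hotter reservoir to the colder one. For example, $P=1$, $T_A=1$ and $T_B=1/4$ give, for every length,
\[
\cJ=\frac{9-12\log2}{3+4\log2}.
\]
Expanding \eqref{current} around $T_A=T_B=T$ gives
\[
\cJ=\frac{P(2-P)}{4(1+T)}\,(T_A-T_B)+o(T_A-T_B).
\]
As $T\to0$ the coefficient becomes the conductance $k\gamma/[2(k+\gamma^2)]$ of the free-end harmonic chain with Langevin baths \cite{Nak}. Here the friction is $\gamma=P$, and the spring constant $k=P(2-P)$ is the value of $U''$ where the force equals $P$.

For the Toda chain the corresponding quantities follow from \eqref{miura} by independence. The mean momenta vanish, and for every $i<n$
\[
\E[p_ie^{-r_i}]=\E[\xi_{2i+1}]\operatorname{Var}(\xi_{2i})=\frac\lambda{\beta^2},\qquad
\E[p_i^2]=\frac1\beta\Big(\gamma+\frac P\gamma\Big).
\]
Again the current does not depend on the length, and the kinetic temperature is the same at all the undamped particles.

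\end{document}
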